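# Inquisitive epistemic logic and bisimulation invariance: optimal depth, arbitrary neighbourhoods, and full encodings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciardelli and Otto proved that inquisitive epistemic logic is the bisimulation-invariant fragment of first-order logic over finite or arbitrary, general or locally full relational encodings. We show that an invariant formula of quantifier rank $q$ has an equivalent of modal depth $2^q-2$, even if it uses cardinality quantifiers, and that this bound is exact. We also remove the hypothesis of downward closure, which answers a question of theirs; the exact bound is then $2^{q-1}-1$. Over full encodings of arbitrary inquisitive epistemic models, where their theorem fails, we identify the invariant fragment as an inquisitive $\mu$-calculus. Finally, we settle their question about K4 and S4.

## 1. Previous results

Van Benthem [1] and Rosen [2] characterised modal logic as the bisimulation-invariant fragment of first-order logic (FO) over arbitrary and finite Kripke models. Otto [3] gave a proof with depth bound $2^q-1$, and Dawar and Otto [4] treated multi-agent S5 and transitive frames. See [5] for a recent survey.

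Ciardelli and Otto proved the analogue for inquisitive modal logic InqML, first without frame conditions [6] and then for epistemic models [7]. The latter is the strongest result we know in the epistemic setting. It covers four classes of encodings: all, finite, locally full, and finite locally full. It gives no explicit depth bound, and it is false for full encodings. The paper [7] ends by asking whether the theorem extends to K4 and S4, and to epistemic models that are not downward closed, with the conditional $\Rrightarrow$ of [8] as modality.

The characterisation theorems for neighbourhood models and coalgebras in [9, 10] do not treat these frame conditions.

## 2. Definitions and new results

Fix a finite nonempty set $A$ of agents and a finite set of atoms.

### Models

A *model* $M=(W,(\Sigma_a)_{a\in A},V)$ has a valuation $V$ and, for each world $w$ and agent $a$, a family $\Sigma_a(w)\subseteq\wp(W)$ of *neighbourhoods*. As in [7], we adopt the convention that always $\emptyset\in\Sigma_a(w)$. A *frame* is a model without a valuation. Put $\sigma_a(w)=\bigcup\Sigma_a(w)$. A model is

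- *inquisitive* if every $\Sigma_a(w)$ is closed under subsets;
- *epistemic* if $w\in\sigma_a(w)$, and $v\in\sigma_a(w)$ implies $\Sigma_a(v)=\Sigma_a(w)$;
- *K4* if it is inquisitive and $v\in\sigma_a(w)$ implies $\Sigma_a(v)\subseteq\Sigma_a(w)$;
- *S4* if it is K4 and $w\in\sigma_a(w)$.

A *state* is a set of worlds, and a *point* is a world or a state. In an epistemic frame the sets $\sigma_a(w)$ partition $W$ into *$a$-classes*. We write $\operatorname{dist}(z,v)$ for the least number of steps within classes that lead from the point $z$ to the world $v$.

Given $Z\subseteq W\times W'$, two states are *$Z$-related* if every world of each is related to a world of the other. The relation $Z$ is a *bisimulation* if related worlds satisfy the same atoms and every $a$-neighbourhood of either is related to an $a$-neighbourhood of the other.

### Modal languages

Formulas are evaluated at states, and truth at $w$ means support at $\{w\}$. We write $\sqcup$ for inquisitive disjunction.

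- $s\models p$ iff $s\subseteq V(p)$, and $s\models\bot$ iff $s=\emptyset$.
- $s\models\alpha\wedge\beta$ iff $s$ supports both, and $s\models\alpha\sqcup\beta$ iff $s$ supports at least one.
- $s\models\alpha\to\beta$ iff every $t\subseteq s$ supporting $\alpha$ supports $\beta$.
- $s\models\alpha\Rrightarrow_a\beta$ iff, for all $w\in s$, every $t\in\Sigma_a(w)$ supporting $\alpha$ supports $\beta$.

This is the language $\mathrm{InqML}_\Rrightarrow$. Put $\neg\alpha=\alpha\to\bot$, $\alpha\vee\beta=\neg(\neg\alpha\wedge\neg\beta)$ and $\boxplus_a\beta=\top\Rrightarrow_a\beta$. InqML is the fragment whose only modalities are the $\boxplus_a$. Adding the modalities $\Box_a$ of [7] changes none of our statements.

The logic $\mu\mathrm{InqML}$ extends InqML by variables, treated like atoms, and formulas $\mu X.\alpha$. Each free occurrence of $X$ in $\alpha$ must lie inside an even number of antecedents. A state supports $\mu X.\alpha$ iff it is contained in the least fixed point of the monotone map $U\mapsto\{w:\{w\}\models\alpha[X:=U]\}$.

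### Encodings

An *encoding* of $M$ is a two-sorted structure with sorts $W$ and $S\subseteq\wp(W)$, where $S$ contains all neighbourhoods. It has the membership relation, the relations $E_a(w,t)\Leftrightarrow t\in\Sigma_a(w)$, and a predicate for each atom. It is

- *closed* if $S$ is closed under subsets;
- *locally full* if it is closed and contains every $\sigma_a(w)$;
- *full* if $S=\wp(W)$.

The relational models of [6, 7] are the closed encodings of inquisitive models.

A formula $\varphi(z)$, with one free variable of either sort, is *invariant over* a class $\mathcal C$ of encodings if it has the same truth value at bisimilar points of members of $\mathcal C$. For a state variable we also require, as in [7], that $\varphi$ holds of $\emptyset$ and passes to subsets.

A *cardinality quantifier* says that the number of witnesses lies in a given class of cardinals, for example that it is even or infinite. It counts one towards the quantifier rank.

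### Results

**Theorem A.** *Let $\mathcal M$ be a class of models as in the table. Let $\mathcal C$ be any class of encodings of models in $\mathcal M$ that includes all their locally full encodings. Every formula of rank $q\ge1$ of FO with cardinality quantifiers that is invariant over $\mathcal C$ is equivalent over $\mathcal C$ to a modal formula as follows.*

| $\mathcal M$ | Language | Depth at most |
|---|---|---|
| all, or all finite, inquisitive epistemic models | InqML | $2^q-2$ |
| all, or all finite, epistemic models | $\mathrm{InqML}_\Rrightarrow$ | $2^{q-1}-1$ |

*Conversely, every modal formula is equivalent to an invariant FO formula. With at least two agents and one atom, each bound is attained for every $q$ by a plain FO formula.*

The first row contains the main theorem of [7]. The second answers the question about downward closure. The method of [7] cannot prove the second row; see Remark 4.

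**Theorem B.** *Let $\mathcal M$ be the class of all inquisitive epistemic models, or of all K4, all S4, all finite K4, or all finite S4 models. Over the full encodings of $\mathcal M$, invariant FO formulas and $\mu\mathrm{InqML}$ define the same properties.*

**Theorem C.** *For both K4 and S4, invariant FO formulas and InqML define the same properties over the class of all closed encodings. This fails over the finite closed encodings, over the locally full encodings, and over the finite locally full encodings.*

We do not settle Theorem B for finite epistemic models, or for epistemic models without downward closure.

## 3. Types

Let $\tau_0(w)$ be the set of atoms true at $w$. Writing $f[t]$ for the image of a set, put
$$\tau_{k+1}(w)=\Big(\tau_k(w),\ \big(\{\tau_k[t]:t\in\Sigma_a(w)\}\big)_{a\in A}\Big).$$
The *$k$-type* of a world $w$ is $\tau_k(w)$, and that of a state $s$ is $\tau_k[s]$. There are finitely many $k$-types, and each is FO-definable uniformly over all encodings.

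**Lemma 1.** *A modal formula of depth at most $n$ depends only on the $n$-type of the point. Conversely, a property that depends only on the $n$-type is definable with depth at most $n$ in $\mathrm{InqML}_\Rrightarrow$, and in InqML over inquisitive models. State properties are assumed here to hold of $\emptyset$ and to pass to subsets.*

*Proof* (cf. [6, 8]). The first assertion is an induction on formulas. For $\to$, note that each subset of $\tau_n[s]$ is the type of a subset of $s$.

For the converse, we construct formulas $\chi_\theta$ of depth at most $k$ that are supported exactly by the states all of whose worlds have $k$-type $\theta$. For $k=0$, use literals. For a nonempty set $\Theta$ of $k$-types, the formula
$$\neg\Big(\bigvee_{\theta\in\Theta}\chi_\theta\ \Rrightarrow_a\ \bigsqcup_{\theta\in\Theta}\neg\chi_\theta\Big)$$
is true at a world iff some $a$-neighbourhood has type exactly $\Theta$. Over inquisitive models, $\neg\boxplus_a\bigsqcup_{\theta\in\Theta}\neg\chi_\theta$ says the same. Conjunctions of these formulas, their negations and the $\chi_\theta$ define the $(k+1)$-types.

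A world property is now a disjunction of formulas $\chi_\theta$. A state property is defined by
$$\bigsqcup_\Theta\ \bigvee_{\theta\in\Theta}\chi_\theta,\tag{1}$$
where $\Theta$ ranges over the types of states that have the property. ∎

In particular, every modal formula is equivalent to an invariant FO formula.

**Lemma 2.** *Let $e:N\to M$ be a map between models that preserves the truth values of atoms. Suppose that for all $v$ and $a$,*
$$\{\tau_k[e[t]]:t\in\Sigma_a(v)\}=\{\tau_k[t]:t\in\Sigma_a(ev)\}.$$
*Then $\tau_k(v)=\tau_k(ev)$ for all $v$.*

*Proof.* Since $\tau_k$ determines $\tau_i$ for $i\le k$, the hypothesis also holds with $i$ in place of $k$. Induction on $i\le k$ gives $\tau_i(v)=\tau_i(ev)$. ∎

## 4. Local invariant properties are modal

Let $\mathcal M$ be one of the four classes in Theorem A. Call a property $\mathcal P$ of pointed models in $\mathcal M$ *$n$-local* if $\mathcal P(M,z)$ is unaffected by changing the valuation at worlds at distance greater than $n$ from $z$. The frame stays fixed in this definition.

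**Proposition 3.** *A bisimulation-invariant $n$-local property depends only on the $n$-type of the point.*

The proof uses partially built models.

**Stems.** A *stem* $R$ is a set of worlds with a valuation and, for each agent $a$, a family of pairwise disjoint $a$-classes. Each class $C$ carries a family of neighbourhoods that contains $\emptyset$ and has union $C$. We write $\Sigma_a(v)$ for this family when $v\in C$.

The $a$-classes need not cover $R$. If $v$ lies in no $a$-class, we call $(v,a)$ an *open port* and $v$ an *open world*. A stem without open ports is an epistemic model. Distance in a stem is measured through its classes. Stems are required to be finite, or inquisitive, whenever the models in $\mathcal M$ are.

A *morphism* $h:R\to M$ into a model preserves the truth values of atoms and satisfies
$$\{h[t]:t\in\Sigma_a(v)\}=\Sigma_a(hv)\tag{2}$$
whenever $(v,a)$ is not open. The graph of a morphism between models is a bisimulation.

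**Completion.** Let $F$ be an epistemic frame and $e:R\to F$ any map. Extend $e$ by the identity on $F$. Define a frame $R*_eF$ on the disjoint union of $R$ and $F$ as follows. Keep the classes of $R$ with their neighbourhoods. Enlarge each $a$-class $C$ of $F$ to
$$C^+=C\cup\{v\in R:(v,a)\text{ is open and }ev\in C\}.$$
The neighbourhoods of $C^+$ are the sets $t\subseteq C^+$ such that $e[t]$ is a neighbourhood of $C$.

These sets cover $C^+$: if $ev$ lies in a neighbourhood $t$ of $C$, then $t\cup\{v\}$ is a neighbourhood of $C^+$. So $R*_eF$ is epistemic, and $e$ satisfies (2) on every enlarged class. The construction preserves finiteness and closure under subsets.

*Proof of Proposition 3.* We prove the following by induction on $j=0,\dots,n$.

> $(*_j)$ Let $z$ be a point of a stem $R$ whose open worlds all have distance at least $n-j$ from $z$. Let $h:R\to M$ and $h':R\to M'$ be morphisms into models in $\mathcal M$, with $\tau_j(hv)=\tau_j(h'v)$ for every open $v$. Then $\mathcal P(M,hz)\Leftrightarrow\mathcal P(M',h'z)$.

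**Base case.** Let $F$ be the frame on $W\times W'$ whose $a$-classes are the products $C\times C'$ of $a$-classes. A subset of $C\times C'$ is a neighbourhood iff both its projections are. Products of nonempty neighbourhoods show that $F$ is epistemic and that both projections satisfy (2). It is finite, or inquisitive, if $M$ and $M'$ are.

Put $e=(h,h')$ and $N=R*_eF$. Composing $e$ with the projections gives maps $N\to M$ and $N\to M'$ that extend $h$ and $h'$ and satisfy (2) everywhere. Pull the two valuations back to $N$. They agree on $R$.

On any path from $z$, the first step through an enlarged class starts at an open world of $R$ that was reached through classes of $R$. Hence every world outside $R$ has distance greater than $n$ from $z$. By locality, the two valuations give the same value of $\mathcal P$ at $z$. Invariance gives $(*_0)$.

**Inductive step.** Let $j=k+1$. We construct one model $Q$ and compare it with both $M$ and $M'$.

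For each open port $(v,a)$, put
$$\mathcal F(v,a)=\{\tau_k[t]:t\in\Sigma_a(hv)\}.$$
Both $\mathcal F(v,a)$ and $\tau_k(hv)$ are unchanged if $h$ is replaced by $h'$. Also $\tau_k(hv)\in\bigcup\mathcal F(v,a)$, because $hv\in\sigma_a(hv)$.

Extend $R$ to a stem $R_1$ by adding an $a$-class at each open port $(v,a)$:

- It has one world $v_{a,\theta}$ for each $\theta\in\bigcup\mathcal F(v,a)$, with the atoms prescribed by $\theta$.
- For $\theta=\tau_k(hv)$ this world is $v$ itself. The others are fresh.
- Its neighbourhoods are the sets $\{v_{a,\theta}:\theta\in\Theta\}$ for $\Theta\in\mathcal F(v,a)$.

Extend $h$ to $e:R_1\to M$ by sending each fresh $v_{a,\theta}$ to a world of type $\theta$ in $\sigma_a(hv)$. Let $Q=R_1*_eM$, with the valuation pulled back along $e$. Then $Q\in\mathcal M$.

The hypothesis of Lemma 2 holds for $e:Q\to M$. On the classes of $R$ and on the enlarged classes it follows from (2). On a new class, both sides equal $\mathcal F(v,a)$. Therefore
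$$\tau_k(v_{a,\theta})=\theta\quad\text{in }Q.\tag{3}$$

Now extend $R$ in a second way, to a stem $R_2$. At each open port $(v,a)$ attach a copy of the class $\sigma_a(hv)$, with its neighbourhoods and valuation. The copy of $hv$ is $v$, and all other worlds are fresh. Then $h$ extends to a morphism $h_2:R_2\to M$ that sends copies to their originals.

Define $g:R_2\to Q$ to be the identity on $R$ and to send the copy of $y$ at the port $(v,a)$ to $v_{a,\tau_k(y)}$. The two rules agree at $y=hv$. By the definition of the new classes of $Q$, the map $g$ is a morphism.

Every open world $u$ of $R_2$ is fresh, so its distance from $z$ is at least $n-j+1=n-k$. By (3), $\tau_k(h_2u)=\tau_k(gu)$. Thus $(*_k)$ gives
$$\mathcal P(M,hz)\Leftrightarrow\mathcal P(Q,z).$$
Since $\mathcal F(v,a)$ and $\tau_k(hv)$ are the same for $h'$, we may repeat the construction of $R_2$ with $M'$ and $h'$, keeping the same $Q$. This gives $\mathcal P(M',h'z)\Leftrightarrow\mathcal P(Q,z)$ and proves $(*_j)$.

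**Conclusion.** For two worlds of the same $n$-type, apply $(*_n)$ to a stem with one world and no classes. For nonempty states $s,s'$ of the same $n$-type, take
$$R=\{(u,u')\in s\times s':\tau_n(u)=\tau_n(u')\},$$
with no classes, the point $z=R$, and the two projections. Empty states are all bisimilar. ∎

**Remark 4.** The method of [6, 7] replaces two points of the same $n$-type by bisimilar points that agree on FO formulas of rank $q$. Without downward closure this is impossible already for $q=2$, however large $n$ is.

Take an $a$-class $\{u,u',y\}$ with nonempty neighbourhoods $\{u,y\}$ and $\{u'\}$, and let $p$ hold only at $y$. Attach to $u$ and to $u'$ isomorphic chains of $n+1$ two-element classes, alternating between agents $b$ and $a$. All remaining classes are singletons. So far $u$ and $u'$ are bisimilar. Now make a second atom true only at the far end of the chain of $u$. Then $\tau_n(u)=\tau_n(u')$, but $u,u',y$ are pairwise non-bisimilar. Consequently
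$$\exists t\,\big(E_a(x,t)\wedge x\in t\wedge\exists v\,(v\in t\wedge p(v))\big)$$
holds at every world of an epistemic model that is bisimilar to $u$, and at none that is bisimilar to $u'$. Proposition 3 avoids this obstacle by using locality and invariance repeatedly.

## 5. Proof of Theorem A

Put $c=2$ in the first row of the table and $c=1$ in the second. Put $n=c(2^{q-1}-1)$.

### Upper bound

Let $\varphi$ be invariant and of rank $q$. Let $\mathcal P(M,z)$ be its value in the full encoding of $M$. By invariance, this is its value in every encoding of $M$ in $\mathcal C$ that contains $z$. By Proposition 3 and Lemma 1, it suffices to prove that $\mathcal P$ is $n$-local. We use disjoint copies, as in [3], and bijections, as in Hella's game [11].

Let $V_0,V_1$ be valuations on a frame $F$ that agree within distance $n$ of $z$. We may assume that $z$ is not the empty state.

**Preparation.** We may assume:

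1. if $z$ is a state, it is not a neighbourhood;
2. if $c=1$, no nonempty set is a neighbourhood for two different agents.

For $c=2$ and a state $z$, take two disjoint copies of $F$ and the union of the two copies of $z$.

For $c=1$, use the worlds $W\times\{0,1\}^A$. The $a$-neighbourhoods of $(w,\varepsilon)$ are the sets $t\times\{\varepsilon,\varepsilon^a\}$ with $t\in\Sigma_a(w)$, where $\varepsilon^a$ is $\varepsilon$ with coordinate $a$ changed. The new point is the copy of $z$ at $\varepsilon=0$.

In both cases pull the valuations back along the projection. The projection is a morphism and does not increase distances. So the values of $\mathcal P$ and the hypothesis on $V_0,V_1$ are preserved.

**Distances.** Let $X$ consist of the worlds, the nonempty subsets of classes and, if $z$ is a state, the nonempty subsets of $z$. Join a world $w$ to a state $t\in X$ if $w\in t$ or $t\in\Sigma_a(w)$ for some $a$. Let $d$ be the distance in this bipartite graph.

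If worlds $u,v$ are both adjacent to $t$, then
$$\operatorname{dist}(z,v)\le\operatorname{dist}(z,u)+c.$$
Indeed, if $t$ is not a neighbourhood, then $u,v\in t$, so both lie in one class or both lie in $z$. If $t$ is a neighbourhood, then $u$ and $v$ are each within one step of any element of $t$. Under assumption 2 they even lie in one class.

By assumption 1, a state $z$ is adjacent only to its elements. So for either kind of point, $d(z,v)\le2^q-1$ implies $\operatorname{dist}(z,v)\le n$. If $\Delta$ is the set of worlds where $V_0$ and $V_1$ differ, we get
$$d(z,\Delta)\ge2^q.\tag{4}$$

**Doubling.** Encode the disjoint union of $(F,V_0)$ and $(F,V_1)$ using the elements $\emptyset$ and $(x,i)$, for $x\in X$ and $i\in\{0,1\}$. This encoding is locally full, so it belongs to $\mathcal C$. To *flip* $(x,i)$ is to replace it by $(x,1-i)$.

Suppose that a tuple $\bar v$ arises from $\bar u$ by flipping some entries. Let $Y\subseteq X$ be the set of first coordinates of the flipped entries. Let $U\subseteq X$ be the corresponding set for the other entries, ignoring $\emptyset$. We claim that if
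$$d(Y,U)>2^r\quad\text{and}\quad d(Y,\Delta)\ge2^r,\tag{5}$$
then $\bar u$ and $\bar v$ satisfy the same formulas of rank at most $r$.

For $r=0$, flipping preserves equality, membership and each $E_a$ among the flipped entries and $\emptyset$. None of these relations holds between an element over $Y$ and an element over $U$. Atoms are preserved because $Y\cap\Delta=\emptyset$.

For $r>0$, let $f$ flip the elements $(x,i)$ with $d(x,Y)\le2^{r-1}$ and fix all others. This is a sort-preserving bijection. By the triangle inequality, for every element $y$ the extended tuples $(\bar u,y)$ and $(\bar v,fy)$ satisfy (5) for $r-1$. So, for any formula of rank at most $r-1$, the map $f$ is a bijection between its witnesses over $\bar u$ and its witnesses over $\bar v$. This handles all the quantifiers and proves the claim.

By (4), $\varphi$ has the same value at $(z,0)$ and $(z,1)$. These points are bisimilar to $z$ in $(F,V_0)$ and in $(F,V_1)$ respectively. Hence $\mathcal P$ is $n$-local.

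### Lower bound

The relation $\operatorname{dist}(x,y)\le c$ has a definition $\delta_1(x,y)$ of rank one. For $c=1$, take $\exists t\bigvee_a(E_a(x,t)\wedge y\in t)$. For $c=2$, take
$$\exists t\bigvee_{a,b}\Big(E_a(x,t)\wedge E_b(y,t)\wedge\big(y\in t\vee\neg E_b(x,t)\big)\Big).$$
The last conjunct forces $t\ne\emptyset$, so this formula implies distance at most two. Conversely, if the distance is at most one, take $t=\{y\}$. If it is exactly two, take $t=\{v\}$ with $v\in\sigma_a(x)\cap\sigma_b(y)$. Then $E_b(x,t)$ fails, since otherwise $x$ and $y$ would share a $b$-class.

Define
$$\delta_{j+1}(x,y)=\exists v\,(\delta_j(x,v)\wedge\delta_j(v,y)),$$
$$\rho_1(x)=p(x),\qquad\rho_{j+1}(x)=\exists y\,(\delta_j(x,y)\wedge\rho_j(y)).$$
Then $\delta_j$ has rank $j$ and defines distance at most $c2^{j-1}$. So $\rho_q$ has rank at most $q$ and says that a $p$-world lies within distance $n$. This property is invariant.

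Take a chain $w_0,\dots,w_n$ whose classes $\{w_i,w_{i+1}\}$ alternate between two agents. All other classes are singletons, and all subsets of classes are neighbourhoods. Make $p$ true either only at $w_n$ or nowhere. The formula $\rho_q$ distinguishes the two valuations at $w_0$. No modal formula of depth less than $n$ does, because $\tau_k(w_0)$ depends on the valuation only within distance $k$. ∎

## 6. Proof of Theorem B

Over full encodings, the support clauses and the definition of a least fixed point are first-order. So $\mu\mathrm{InqML}$ translates into FO. Invariance follows by induction on formulas, using ordinal approximants for $\mu$.

For the converse we use three published facts about pointed transition systems. Here MSO is monadic second-order logic. The *$\omega$-expansion* of a system is its unravelling with every successor repeated $\omega$ times.

- **(F1)** For every MSO sentence $\chi$ there is a modal $\mu$-calculus formula that holds in a system iff $\chi$ holds in its $\omega$-expansion. In particular, bisimulation-invariant MSO properties are $\mu$-calculus definable (Janin and Walukiewicz [12]; see also [13, Chapter 12]).
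- **(F2)** An MSO property that is bisimulation-invariant over finite systems is $\mu$-calculus definable over finite systems (Colcombet, Doumane and Kuperberg [14]).
- **(F3)** Every $\mu$-calculus formula is equivalent to an alternating parity automaton. Its transition $\delta(r,\gamma)$, for a state $r$ and a set $\gamma$ of node labels, is a positive Boolean combination of terms $\Diamond r'$ and $\Box r'$. Conversely, acceptance by a parity automaton is expressed by nested least and greatest fixed points of its transition formulas [13].

Associate with $M$ a transition system $G(M)$. Its *world nodes* are the worlds, labelled by their atoms. Its *state nodes* are the pairs $(a,t)\in A\times\wp(W)$, labelled $a$. Its edges are $w\to(a,t)$ for $t\in\Sigma_a(w)$, and $(a,t)\to v$ for $v\in t$. A distinguished state $s$ is represented by $(a_0,s)$, for a fixed agent $a_0$.

**Lemma 5.** *Let $\mathcal P$ be a property of pointed models in a class of inquisitive models. In the state case, assume that it holds of $\emptyset$ and passes to subsets. If a $\mu$-calculus formula defines $\mathcal P$ on the systems $G(M)$, then $\mathcal P$ is definable in $\mu\mathrm{InqML}$.*

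*Proof.* Take an automaton as in (F3), with priorities $\Omega$ and the max-parity condition. We merge two rounds into one.

In each transition at a world node, replace $\Diamond r'$ by $\bigvee_a\langle a\rangle\delta(r',\{a\})$ and $\Box r'$ by $\bigwedge_a[a]\delta(r',\{a\})$. Here $\langle a\rangle$ and $[a]$ quantify over $a$-neighbourhoods, and the inner $\Diamond,\Box$ quantify over the elements of that neighbourhood. Rename each state $r''$ inside $\delta(r',\{a\})$ to a new state $(r',r'')$. Give it the merged transitions of $r''$ and the priority $\max(\Omega r',\Omega r'')$. Corresponding plays have the same winner.

By (F3), the worlds accepted from any state $r$ are defined by a fixed-point formula whose variables range over sets of worlds. Its modal operators are $\langle a\rangle\beta$ and their duals $[a]\beta$, where $\beta$ is a positive Boolean combination of terms $\Diamond X$ and $\Box X$.

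Put $\beta$ in disjunctive normal form and combine the boxes in each disjunct. Closure of $\Sigma_a(w)$ under subsets gives
$$\langle a\rangle\Big(\Box Y\wedge\bigwedge_{i=1}^m\Diamond X_i\Big)\ \equiv\ \neg\boxplus_a\bigsqcup_{i=1}^m\neg(Y\wedge X_i)\qquad(m\ge1).$$
For $m=0$ the left side is always true, witnessed by $\emptyset$. All variables occur positively on the right. The operators $[a]$ and $\nu$ are obtained by duality. So the worlds accepted from $r$ are defined by a $\mu\mathrm{InqML}$ formula $\alpha_r$. This settles the world case.

Acceptance at $(a_0,s)$ depends only on which truth-value patterns of the finitely many $\alpha_r$ occur in $s$. Formula (1), with these patterns in place of types, settles the state case. ∎

Now let $\varphi$ be invariant over the full encodings of $\mathcal M$.

**Inquisitive epistemic models.** We interpret a bisimilar model in a tree, following the pattern of [15]. Let $T$ be the $\omega$-expansion of $G(M)$ from the point $z$. If the root is a state node, disregard its label. Call a world node *reduced* if no two successive state nodes on its path from the root have the same label.

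Define a model $N$ on the reduced world nodes. Suppose that $x$ is reduced and is not a child of an $a$-labelled node. Form an $a$-class consisting of $x$ and all children of the $a$-labelled children of $x$. Its neighbourhoods are $\{x\}$ and all subsets of the set of children of any one $a$-labelled child of $x$.

Each reduced node lies in exactly one $a$-class, namely its own or its grandparent's. So $N$ is an inquisitive epistemic model.

The endpoint map $e:N\to M$ is a morphism. It sends the class formed at $x$ into $\sigma_a(ex)$. Every member of $\Sigma_a(ex)$ is the image of a neighbourhood of this class. Every such image belongs to $\Sigma_a(ex)$, by closure under subsets and because $ex\in\sigma_a(ex)$.

Distinguish the root in the world case, and the set of its children in the state case. By invariance, $\varphi$ has the same value at this point of $N$ as at $z$ in $M$.

The full encoding of $N$ is uniformly MSO-definable in $T$, with states represented by sets of nodes. Hence an MSO sentence about $T$ expresses the value of $\varphi$. We let this sentence be true when the root has no children, which is the case $z=\emptyset$. Apply (F1) and Lemma 5.

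**K4 and S4 models.** Let $G$ be any transition system over the same labels. Write $B_a(x,b)$ if there is a path
$$x\to b_1\to x_1\to b_2\to\dots\to b_k=b\qquad(k\ge1)$$
in which every $b_i$ has label $a$. Then
$$B_a(x,b)\wedge(b\to y)\wedge B_a(y,b')\ \Longrightarrow\ B_a(x,b').\tag{6}$$

Define a model $N(G)$ whose worlds are all the nodes. The family $\Sigma_a(x)$ consists of $\emptyset$ and all subsets of the successor set of any one $b$ with $B_a(x,b)$. For S4, add $\{x\}$. By (6), this is a K4 or S4 model respectively. Its point is the root of $G$, or the successor set of the root in the state case.

A bisimulation between $G$ and $G'$ also respects the relations $B_a$, and therefore is a bisimulation between $N(G)$ and $N(G')$. If $M\in\mathcal M$, then $B_a(w,(a,t))$ holds in $G(M)$ iff $t\in\Sigma_a(w)$. So $N(G(M))$ coincides with $M$ on $W$.

The statement "$\varphi$ holds in the full encoding of $N(G)$" is thus an MSO property of $G$. It is bisimulation-invariant over all systems, or over all finite systems if $\mathcal M$ consists of finite models. On $G(M)$ it gives the value of $\varphi$ in $M$. Apply (F1) or (F2), and then Lemma 5. ∎

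## 7. Proof of Theorem C

### The three failures

We adapt the obstruction for finite transitive Kripke frames in [4]. Write $Rxy$ for the FO-definable relation $y\in\sigma_a(x)$, which is transitive. Consider the invariant property that some infinite $R$-path starting at a successor of $x$ alternates between $p$ and $\neg p$.

Over finite encodings it is defined by
$$\exists y\,\exists u\,\big(Rxy\wedge Ryu\wedge Ruy\wedge p(y)\wedge\neg p(u)\big).$$
Over locally full encodings it is defined by
$$\exists t\ne\emptyset\ \ \forall y\in t\ \big(Rxy\wedge\exists u\in t\,(Ryu\wedge(p(y)\leftrightarrow\neg p(u)))\big).$$

To see that it is not modal, take worlds $1,\dots,2n+2,u,u'$. Each number $i$ sees the numbers $j\le i$, while $u$ and $u'$ see everything. The nonempty $a$-neighbourhoods of a world are the singletons of the worlds it sees. For the other agents each world sees only itself. Let $p$ hold at $u$ and at the even numbers. This is a finite S4 model.

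For $k\le n$, two worlds outside $\{1,\dots,2k\}$ that agree on $p$ have the same $k$-type. This follows by induction, since the statement for $k$ implies that every world outside $\{1,\dots,2k+2\}$ sees all $k$-types in the model. So $u$ and $2n+2$ have the same $n$-type, but only $u$ has the property. Since $n$ is arbitrary, Lemma 1 shows that the property is not modal over any of the three classes.

### All closed encodings

Expand the unravellings of the systems $G(M)$ by the root, the tree order $\le$, and the relations $B_a$. Let $\Gamma$ be their common FO theory.

For any $T\models\Gamma$, define $N(T)$ as in Section 6, using the primitive relations $B_a$. It is K4 or S4 because (6) belongs to $\Gamma$. Let $\mathfrak N(T)$ be its pointed closed encoding whose states are $\emptyset$, the singletons, and all subsets of the set of children of any one state node. Write $\equiv_m$ for agreement on FO formulas of rank at most $m$.

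**Lemma 6.** *For every $q$ there is an $m$ such that, for models of $\Gamma$, $T\equiv_mT'$ implies $\mathfrak N(T)\equiv_q\mathfrak N(T')$.*

*Proof.* Allow any fixed finite number of extra unary predicates. We show that for every $k$ there is an $m$ with the following property: if $T\equiv_mT'$ and $t$ is a state of $\mathfrak N(T)$, then $(T,t)\equiv_k(T',t')$ for some state $t'$ of $\mathfrak N(T')$.

Applying this $q$ times, with worlds treated as singletons, wins the Ehrenfeucht–Fraïssé game on the encodings. This is because their atomic relations are FO-definable from the chosen predicates.

The empty state and singletons are immediate. Otherwise $t$ is a set of children of a state node $b$. Choose $b'$ with $(T,b)\equiv_{m-1}(T',b')$. Split $T$ into the cones $T_y=\{v:y\le v\}$, for children $y$ of $b$, and the remainder. Split $T'$ likewise.

The following facts are first-order, so they hold in all models of $\Gamma$. The cones are disjoint. No relation leads from a cone to its outside. For $u$ in the remainder and $v\in T_y$:

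- $u\to v$ iff $u=b$ and $v=y$;
- $u\le v$ iff $u\le b$;
- $B_a(u,v)$ iff $B_a(u,b)$ and $B_a(y,v)$.

Winning strategies on the pieces therefore combine. We obtain $(T,t)\equiv_k(T',t')$ under two conditions:

1. the remainders, pointed at $b$ and $b'$, are $\equiv_k$-equivalent;
2. for each $\equiv_k$-class of pointed cones, the numbers of cones with root in $t$ and in $t'$ are equal or both at least $k$, and likewise for roots outside $t$ and $t'$.

For sufficiently large $m$, condition 1 holds, and the total numbers of cones in each class are equal or both at least $2k$. We can then choose $t'$, class by class, to satisfy condition 2. ∎

Let $\varphi$, of rank $q$, be invariant over all closed encodings, and suppose that it has no InqML equivalent. By Lemma 1, for each $n$ there are pointed models $(M_n,z_n)$ and $(M'_n,z'_n)$ of the same $n$-type, with $\varphi$ true in the first and false in the second.

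Let $T_n,T'_n$ be their expanded unravellings. By invariance, $\varphi$ holds in $\mathfrak N(T_n)$ and fails in $\mathfrak N(T'_n)$. In $G(M_n)$ and $G(M'_n)$, the relation $B_a$ is just the edge relation into $a$-labelled nodes. So the roots of $T_n,T'_n$ are $n$-bisimilar as Kripke structures with the relations $\to$ and $B_a$.

Take ultraproducts $T,T'$ of the two sequences over a nonprincipal ultrafilter on $\mathbb N$. They are $\omega$-saturated models of $\Gamma$ whose roots satisfy the same modal formulas for $\to$ and $B_a$. Hence the roots are bisimilar for these relations [16, Chapter 2]. It follows that the points of $N(T)$ and $N(T')$ are bisimilar.

Take $m$ from Lemma 6. There are finitely many $\equiv_m$-classes, so by Łoś's theorem $T\equiv_mT_n$ and $T'\equiv_mT'_n$ for some $n$. Thus $\varphi$ holds in $\mathfrak N(T)$ and fails in $\mathfrak N(T')$. This contradicts invariance. ∎

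## References

1. J. van Benthem, *Modal Logic and Classical Logic*, Bibliopolis, 1983.
2. E. Rosen, Modal logic over finite structures, *J. Logic Lang. Inform.* 6 (1997).
3. M. Otto, Elementary proof of the van Benthem–Rosen characterisation theorem, technical report, TU Darmstadt, 2004.
4. A. Dawar and M. Otto, Modal characterisation theorems over special classes of frames, *Ann. Pure Appl. Logic* 161 (2009).
5. M. Otto, Invariance and expressiveness: modal variations, arXiv:2611.26244.
6. I. Ciardelli and M. Otto, Inquisitive bisimulation, *J. Symb. Logic* 86 (2021), 77–109.
7. I. Ciardelli and M. Otto, On the expressive power of inquisitive epistemic logic, *J. Symb. Logic*, online 2024; arXiv:2312.14573.
8. I. Ciardelli, Inquisitive neighborhood logic, arXiv:2411.04031; earlier version in *Advances in Modal Logic* 14 (2022).
9. J. de Groot, Hennessy–Milner and van Benthem for instantial neighbourhood logic, *Studia Logica* 110 (2022).
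10. S. Enqvist, F. Seifan and Y. Venema, An expressive completeness theorem for coalgebraic modal μ-calculi, *Log. Methods Comput. Sci.* 13(2) (2017).
11. L. Hella, Logical hierarchies in PTIME, *Inform. and Comput.* 129 (1996).
12. D. Janin and I. Walukiewicz, On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic, *CONCUR 1996*.
13. Y. Venema, *Lectures on the Modal μ-Calculus*, ILLC, University of Amsterdam, 2024.
14. T. Colcombet, A. Doumane and D. Kuperberg, Tree algebras and bisimulation-invariant MSO on finite graphs, *ICALP 2025*; extended version arXiv:2407.12677.
15. E. Grädel, C. Hirsch and M. Otto, Back and forth between guarded and modal logics, *ACM Trans. Comput. Logic* 3 (2002).
16. P. Blackburn, M. de Rijke and Y. Venema, *Modal Logic*, Cambridge University Press, 2001.
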